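\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\tN}{\widetilde N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2}

\begin{document}

\title[Harmonic maps into aspherical targets]{Aspherical targets and the Dirichlet problem for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the existence theorems of Eells--Sampson and Hamilton to targets that admit no metric of nonpositive curvature. A closed orientable $3$-manifold is shown to be aspherical if and only if, for every $m$, it carries a metric for which every homotopy Dirichlet problem on a domain of dimension at most $m$ has a smooth, energy minimizing solution. On manifolds modelled on the six aspherical Thurston geometries, the geometric metric works for all $m$, and the heat flow exists forever and subconverges. In higher dimensions, we obtain the existence result on every smooth closed manifold with a piecewise smooth, locally CAT(0) metric; examples include exotic tori. We also determine the optimal bi-Lipschitz distance from a CAT(0) space within which the Dirichlet problem remains smoothly solvable.
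\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $M$ be a compact, connected Riemannian manifold, whose smooth boundary may be empty, and let $(N,h)$ be a closed, connected Riemannian manifold with universal cover $\tN$. Harmonic maps $u:M\to N$ are the critical points of the energy $E(u)=\int_M|du|^2$, and we write their equation as $\Delta u=0$. Given a smooth map $f:M\to N$, the homotopy Dirichlet problem asks for a map $u\in C^\infty(M,N)$ such that
\begin{equation}\label{problem}
\Delta u=0,\qquad u=f\text{ on }\partial M,\qquad u\simeq f\text{ relative to }\partial M.
\end{equation}
One may look for it by minimizing the energy or by following the heat flow. Accordingly, we consider two properties of the target.
\begin{itemize}
\item[$(D_m)$] Whenever $\dim M\leq m$, problem \eqref{problem} has, for every $f$, a solution of least energy in the relative homotopy class of $f$.
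\item[$(H)$] Whenever $M$ is closed, of any dimension, the solution of $\partial_tu=\Delta u$ with smooth initial datum $f$ is smooth for all $t\geq0$. Along a sequence $t_j\to\infty$ it converges smoothly to a harmonic map.
\end{itemize}

By the theorems of J. Eells and J. Sampson, \cite{ES}, and R. Hamilton, \cite{Ha}, all these properties hold if $h$ has nonpositive curvature. Much subsequent work has aimed at removing this assumption, mostly by replacing it with the existence of a strictly convex function. S. Pigola and G. Veronelli, \cite{PV}, did so for the Dirichlet problem in a geodesic ball, improving on \cite{HKW}. For closed targets, the convex function is required to live on $\tN$; see \cite{DL,LZ,LS} and Appendix \ref{appendix}. These results enlarge the class of admissible metrics. We know of no example, however, in which they enlarge the class of admissible closed manifolds.

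This raises the question of which manifolds carry a metric satisfying the existence theorem. If $(D_m)$ is to hold for every $m$, then $N$ must be aspherical, that is, $\tN$ must be contractible. Our main result is that in dimension three there is no other obstruction. By a \emph{graph manifold} we mean a closed, orientable, irreducible, non-geometric $3$-manifold all of whose geometric pieces are Seifert fibered.

\begin{theorem}\label{th_main}
For a closed, connected, orientable $3$-manifold $N$ the following are equivalent:
\begin{enumerate}
\item[(a)] $N$ is aspherical;
\item[(b)] for every $m$, there is a smooth metric on $N$ with property $(D_m)$;
\item[(c)] there is a smooth metric on $N$ with property $(D_3)$.
\end{enumerate}
If $N$ is aspherical and is not a graph manifold, then a single metric has property $(H)$ and all the properties $(D_m)$. If $N$ is modelled on $\rr^3$, $\hh^3$, $\hh^2\times\rr$, $\Nil$, $\Sol$ or $\SL$, one can take its geometric metric.
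\end{theorem}

Closed manifolds modelled on $\Nil$, $\Sol$ or $\SL$ admit no metric of nonpositive curvature, \cite[Chapter II.7]{BH}. The same is true of many graph manifolds, \cite{Le}.

The proof rests on two existence criteria, valid for targets of any dimension. The first replaces the gradient of a convex function by an arbitrary vector field. We call $X$ \emph{expanding} on a set if the Lie derivative $L_Xh$ is positive definite there.

\begin{theorem}\label{th_exp}
Suppose that every compact subset of $\tN$ carries an expanding vector field. Then $(N,h)$ has property $(H)$ and all the properties $(D_m)$.
\end{theorem}

The second criterion involves no derivatives of the metric, and it is sharp. We write $d_h$ for the Riemannian distance on $\tN$.

\begin{theorem}\label{th_pinch}
Let $m\geq3$.
\begin{enumerate}
\item[(i)] Suppose that $\tN$ carries a CAT(0) distance $d$, not necessarily invariant under $\pi_1(N)$, such that
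\begin{equation}\label{pinch}
d\leq d_h\leq D\,d.
\end{equation}
If $D^2<\frac{m-1}{m-2}$, then $(N,h)$ has property $(D_m)$.
\item[(ii)] If $D^2>\frac{m-1}{m-2}$, there is a metric on the $m$-torus which satisfies \eqref{pinch} with $d$ Euclidean, and for which problem \eqref{problem} on the Euclidean ball $B^m$ has no solution for some $f$.
\end{enumerate}
\end{theorem}

Finally, we apply the comparison behind Theorem \ref{th_pinch} one scale at a time. A \emph{piecewise smooth metric} on $N$ consists of smooth Riemannian metrics on the closed simplices of a smooth triangulation, compatible under restriction to faces.

\begin{theorem}\label{th_poly}
Let $N$ be a closed smooth manifold with a piecewise smooth metric whose length distance is locally CAT(0). Then, for every $m$, there is a smooth metric on $N$ with property $(D_m)$.
\end{theorem}

For example, the connected sum of a torus and an exotic sphere is PL homeomorphic, but not diffeomorphic, to a torus, \cite[\S15A]{Wa}. It has no metric of nonpositive curvature, since such a metric would be flat, but Theorem \ref{th_poly} applies to it. The theorem also applies to the cubical $4$-manifolds of \cite{DJL}, whose fundamental groups are not those of any closed, nonpositively curved Riemannian manifold.

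In Section \ref{sec_cones} we reduce $(D_m)$ to the absence of minimizing cones in $\tN$. Section \ref{sec_pinch} proves Theorem \ref{th_pinch}, and Section \ref{sec_graph} shows that graph manifolds satisfy \eqref{pinch} with $D$ arbitrarily close to $1$. Theorems \ref{th_exp} and \ref{th_poly} are proved in Sections \ref{sec_exp} and \ref{sec_poly}, and Theorem \ref{th_main} in Section \ref{sec_main}.

\section{Sobolev maps into the universal cover and minimizing cones}\label{sec_cones}

A map from a compact domain into $\tN$ is of class $W^{1,2}$ if, in charts of the domain, it is absolutely continuous on almost every coordinate line and has finite energy. This agrees with the extrinsic definition given by any proper isometric embedding of $\tN$. It also shows that the class does not change when $h$ is replaced by a uniformly equivalent metric.

Let $k\geq2$ and let $\varphi:\sph^k\to\tN$ be smooth and nonconstant. The map $\varphi(x/|x|)$ has energy $E(\varphi)/(k-1)$ on $B^{k+1}$. We say that $\varphi$ \emph{spans a minimizing cone} if
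\[
E(w)\geq\frac{E(\varphi)}{k-1}\quad\text{for every }w\in W^{1,2}(B^{k+1},\tN)\text{ with trace }\varphi.
\]
In this case $\varphi$ is harmonic. The following is a standard consequence of the theory of R. Schoen and K. Uhlenbeck.

\begin{proposition}\label{prop_cones}
Let $N$ be closed and aspherical. If no map $\sph^k\to\tN$ with $2\leq k\leq m-1$ spans a minimizing cone, then $(N,h)$ has property $(D_m)$.
\end{proposition}

\begin{proof}
We may assume that $\dim M\geq2$. Lift $f$ to $\tilde f:\widetilde M\to\tN$, equivariant under $\rho:\pi_1(M)\to\pi_1(N)$. We minimize the energy, computed on $M$, among the $\rho$-equivariant $W^{1,2}_{\rm loc}$ maps with trace $\tilde f$ on $\partial\widetilde M$. Let $u_j$ be a minimizing sequence.

If $\partial M\neq\emptyset$, the Poincar\'e inequality bounds $d_h(u_j,\tilde f)$ in $L^2(M)$. If $\partial M=\emptyset$, fix a bounded, connected, smooth domain $\Omega\subset\widetilde M$ containing a fundamental domain and its translates by a finite generating set. By the Poincar\'e inequality and the compactness of $N$, there are deck transformations $\gamma_j$ such that $d_h(\gamma_ju_j,p)$ is bounded in $L^2(\Omega)$, for a fixed $p$. For each generator $s$, the elements $\gamma_j\rho(s)\gamma_j^{-1}$ then move $p$ a bounded distance. Along a subsequence they do not depend on $j$, and we replace $u_j$ by the $\rho$-equivariant map $\gamma_1^{-1}\gamma_ju_j$. In both cases, Rellich's theorem and lower semicontinuity give a minimizer $\tilde u$.

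The induced map $u:M\to N$ minimizes the energy on small balls and half-balls $B$. Indeed, by \cite{BC}, a $W^{1,2}$ competitor on $B$ lifts to $\tN$, and two $W^{1/2,2}$ lifts of a map on the connected set $\partial B$ differ by one deck transformation. The competitor thus yields an equivariant competitor for $\tilde u$.

By \cite{SU1,SU2}, such a map is smooth near $\partial M$. It is also smooth in the interior, unless there is a nonconstant, energy minimizing, $0$-homogeneous map $\rr^{k+1}\to N$, smooth off the origin, with $2\leq k\leq\dim M-1$. This map would lift to a minimizing cone. Hence $u$ is smooth. Since $\tN$ is contractible, $\tilde u$ and $\tilde f$ are equivariantly homotopic relative to the boundary.
\end{proof}

We shall also use the Pohozaev identity: a harmonic map $u$ which is smooth on the closed Euclidean ball $B^m$ satisfies
\begin{equation}\label{poho}
(m-2)E(u)=E(u|_{\sph^{m-1}})-\int_{\sph^{m-1}}|\partial_ru|^2.
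\end{equation}

\section{Targets which are bi-Lipschitz close to a CAT(0) space}\label{sec_pinch}

We compare a cone with the geodesic contraction onto the barycenter. Below, $|\partial_vw|_d$ denotes the speed of $w$ in the direction $v$, measured with the distance $d$.

\begin{lemma}\label{lem_fill}
Let $d\leq d_h$ be a CAT(0) distance on $\tN$, bi-Lipschitz equivalent to $d_h$, and let $\varphi:\sph^k\to\tN$ be smooth. There are a point $p\in\tN$ and a Lipschitz extension $w:B^{k+1}\to\tN$ of $\varphi$ such that
\[
\int_{\sph^k}d(\varphi,p)^2\leq\frac{E(\varphi)}k,\qquad
\int_{B^{k+1}}\sum_{i=0}^k|\partial_{e_i}w|_d^2\leq\frac{E(\varphi)}k,
\]
where $e_0=\partial_r,e_1,\dots,e_k$ is an orthonormal frame.
\end{lemma}

\begin{proof}
Let $\gamma:\rr/2\pi\mathbb Z\to\tN$ be a Lipschitz loop. By Reshetnyak's majorization theorem, \cite{Re}, there is a plane loop $c$ with $|c'|=|\gamma'|_d$ and $d(\gamma(s),\gamma(t))\leq|c(s)-c(t)|$. Expanding $c$ in a Fourier series and using $|e^{ina}-1|\leq|n||e^{ia}-1|$, we get
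\[
\int d(\gamma(t+a),\gamma(t))^2\,dt\leq(2-2\cos a)\int|\gamma'|_d^2\,dt.
\]
Apply this to the restrictions of $\varphi$ to great circles, and average over all great circles. Then average over $a$, distributed as the angle between two independent uniform points of $\sph^k$. Since $\cos a$ has mean zero,
\[
\frac1{|\sph^k|}\iint d(\varphi(x),\varphi(y))^2\,dx\,dy\leq\frac2kE(\varphi).
\]
The barycenter $p$ of $\varphi$ satisfies the variance inequality, \cite{Stu},
\[
\int d(\varphi,q)^2\geq\int d(\varphi,p)^2+|\sph^k|\,d(p,q)^2\quad\text{for all }q.
\]
Taking $q=\varphi(y)$ and averaging in $y$ proves the first assertion.

Let $w(r\theta)$ be the point at fraction $r$ of the $d$-geodesic from $p$ to $\varphi(\theta)$. Then $|\partial_rw|_d=d(\varphi(\theta),p)$. The CAT(0) inequality gives $|\partial_vw|_d\leq|d\varphi(v)|_h$ for $v\perp\theta$. The second integral is therefore at most
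\[
\frac1{k+1}\Big(\frac{E(\varphi)}k+E(\varphi)\Big)=\frac{E(\varphi)}k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_pinch}]
(i) The CAT(0) space $\tN$ is contractible. For $2\leq k\leq m-1$ we have $D^2<k/(k-1)$. Thus, if $\varphi$ is nonconstant, the map of Lemma \ref{lem_fill} satisfies $E(w)\leq D^2E(\varphi)/k<E(\varphi)/(k-1)$, and Proposition \ref{prop_cones} applies.

(ii) Choose $0<\delta<1/2$ and $\Lambda$ such that
\[
\frac{m-1}{(m-2)(1-\delta)^2}<\Lambda<\frac{D^2}{(1+\delta)^2}.
\]
There is a smooth, $10\mathbb Z^m$-periodic function $\lambda$ on $\rr^m$, with $(1+\delta)^{-2}\leq\lambda\leq\Lambda$, such that
\[
\lambda=\Lambda\text{ for }|y|\leq1-\delta,\qquad\lambda\geq|y|^{-2}\text{ for }|y|\geq1-\delta,\qquad\lambda=1\text{ for }|y|=1.
\]
The metric $h=\lambda|dy|^2$ descends to a torus and satisfies \eqref{pinch}. Let $f$ be induced by the inclusion of $B^m$ in $\rr^m$. A solution of \eqref{problem} would lift to $u:B^m\to\rr^m$ with $u(x)=x$ on the boundary, and \eqref{poho} would give
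\begin{equation}\label{upper}
(m-2)E(u)\leq(m-1)|\sph^{m-1}|.
\end{equation}

Following F.-H. Lin, \cite{Lin}, consider the null Lagrangian $Q(A)=(\tr A)^2-\tr(A^2)$. If $A$ has rank at most $\ell$ and complex eigenvalues $\mu_i$, then
\[
Q(A)=\sum_{i\neq j}\mu_i\mu_j\leq(\ell-1)\sum|\mu_i|^2\leq(\ell-1)|A|^2.
\]
Put $w=u/\max\{|u|,1-\delta\}$. Almost everywhere on $\{|u|\geq1-\delta\}$, the matrix $\nabla w$ has rank at most $m-1$ and norm at most $|\nabla u|/|u|$. Hence
\[
Q(\nabla w)\leq(m-2)\lambda(u)|\nabla u|^2.
\]
By the choice of $\Lambda$, the same inequality holds on $\{|u|<1-\delta\}$, and there it is strict wherever $\nabla u\neq0$. This happens on a nonempty open set, because $u$ covers the unit ball. Since $w(x)=x$ on the boundary,
\[
(m-2)E(u)>\int_{B^m}Q(\nabla w)=m(m-1)|B^m|=(m-1)|\sph^{m-1}|,
\]
contradicting \eqref{upper}.
\end{proof}

\section{Twisted metrics on graph manifolds}\label{sec_graph}

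The obstruction to nonpositive curvature on a graph manifold is a mismatch between the product structures of adjacent pieces. We absorb it in the curvature of a connection on each piece. On the universal cover, this curvature can be removed by a bounded change of the connection, and the change becomes negligible when the base is enlarged.

\begin{lemma}\label{lem_primitive}
Let a free group $\Gamma$ of finite rank at least $2$ act freely and properly, by orientation preserving isometries, on a connected oriented surface $U$. Let $\omega$ be a smooth invariant $2$-form whose support is compact modulo $\Gamma$. Then $\omega=dB$, where $B$ is a smooth bounded $1$-form supported in the orbit of a compact subset of $U$.
\end{lemma}

\begin{proof}
Using a partition of unity, write $\omega=\sum_\gamma\gamma_*\omega_0$ with $\omega_0$ compactly supported. If $s$ is a free generator or the inverse of one, the form $\omega_0-s_*\omega_0$ has integral zero. So it equals $d\eta_s$, with $\eta_s$ compactly supported in $U$.

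The Cayley tree of $\Gamma$ has valence $q\geq4$. Orient its edges away from the identity, and give weight $1/q$ to the edges leaving the identity. If the edge entering a vertex has weight $x$, give weight $(1+x)/(q-1)$ to each edge leaving it. All the weights $x_e$ are at most $1/2$, and at each vertex the outgoing weight exceeds the incoming weight by $1$. Therefore
\[
B=\sum_{e=(\gamma,\gamma s)}x_e\,\gamma_*\eta_s
\]
satisfies $dB=\sum_\gamma\gamma_*\omega_0=\omega$. The sum is locally finite with bounded multiplicity, so $B$ is bounded.
\end{proof}

\begin{theorem}\label{th_graph}
Let $N$ be a graph manifold and let $D>1$. There is a smooth metric $h$ on $N$ which satisfies \eqref{pinch}, with $d$ the distance of a smooth Cartan--Hadamard metric on $\tN$.
\end{theorem}

\begin{proof}
We first recall the geometric decomposition of $N$; see \cite{AFW}. Cutting along tori and one-sided Klein bottles yields compact pieces whose interiors have complete $\hh^2\times\rr$ structures of finite volume. Each end is a product $T\times[0,\infty)$ with metric
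\[
dr^2+e^{-2r}dy^2+ds^2,
\]
where $T$ is a quotient of the $(y,s)$-plane by translations. The vector field $V=\partial_s$, defined up to sign, is tangent to the Seifert fibers. The manifold $N$ is recovered by truncating the ends and gluing by a free involution $\iota$ of the disjoint union of the tori $T$. We may take $\iota$ to be affine. A torus preserved by $\iota$ gives a Klein bottle. Since the fibrations do not match, $V$ and $\iota^*V$ are linearly independent on each $T$.

Let $q_T$ be the flat metric for which $V$ and $\iota^*V$ are orthonormal. These metrics are preserved by $\iota$, and
\[
q_T=b^2dy^2+(ds+c\,dy)^2
\]
for constants $b>0$ and $c$ depending on $T$.

Fix a smooth function $\chi(r)$, equal to $0$ near $r=0$ and to $1$ for $r\geq1$. Let $L$ be so large that $Le^{-2}>b$ in every end. Choose, in each end, a smooth convex function $a(r)>0$ with $a=Le^{-r}$ for $r\leq2$ and $a=b$ for $r\geq R$, where $R$ is large. Define $h=L^2g_{\hh^2}+ds^2$ away from the ends, and
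\[
h=L^2dr^2+a(r)^2dy^2+(ds+c\chi(r)\,dy)^2
\]
in the ends. For $r\geq R$ this is the product metric $L^2dr^2+q_T$. Truncating at $r=R+1$ and gluing, we obtain a smooth metric on $N$.

The cover $\tN$ is a union of blocks $H\times\rr$, glued along planes, where $H$ is $\hh^2$ with the horoballs $\{r>R+1\}$ removed. On a block,
\[
h=g_L+(ds+A)^2.
\]
Here $g_L$ has nonpositive curvature, and equals $L^2g_{\hh^2}$ on the complement $U$ of the horoballs $\{r\geq2\}$. The $1$-form $A$ does not depend on $L$, and $dA$ is supported where $0\leq r\leq1$.

The fundamental group of the piece acts on $\hh^2$ through a non-cocompact lattice. This lattice has a free subgroup $\Gamma$ of finite index and rank at least $2$ which preserves the orientations of both factors. The form $A$ is $\Gamma$-invariant. Lemma \ref{lem_primitive} gives a form $B$, supported in $U$ and independent of $L$, with $dB=dA$ and $|B|_{\hh^2}\leq C$. There are finitely many pieces, so one constant $C$ serves all the blocks.

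Since $H$ is simply connected, $A-B=dF$ for some function $F$. Set
\[
h_0=g_L+(ds+dF)^2.
\]
The substitution $s\mapsto s+F$ shows that $h_0$ is a product metric of nonpositive curvature. It coincides with $h$ near the boundary of the block, so these metrics fit together smoothly on $\tN$. Finally, $|B|_{g_L}\leq C/L$ gives
\[
(1-C/L)|v|_{h_0}\leq|v|_h\leq(1+C/L)|v|_{h_0}.
\]
For large $L$, the metric $h_0$ is thus complete, and $d=(1-C/L)d_{h_0}$ satisfies \eqref{pinch}.
\end{proof}

\section{Expanding vector fields and the heat flow}\label{sec_exp}

We begin with the examples.

\begin{lemma}\label{lem_geom}
Every compact subset of a Cartan--Hadamard manifold, of $\Nil$, of $\Sol$ or of $\SL$ carries an expanding vector field.
\end{lemma}

\begin{proof}
On a Cartan--Hadamard manifold, take the gradient of a squared distance function.

The metrics of $\Nil$ and $\Sol$ are
\[
dt^2+dx^2+(dy-bt\,dx)^2,\qquad dt^2+e^{2bt}dx^2+e^{-2bt}dy^2.
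\]
Both have the form $dt^2+g_t$, where $g_t$ is a translation invariant metric on the $(x,y)$-plane. For $X=x\partial_x+y\partial_y+\varepsilon t\partial_t$ we find
\[
L_Xh=2\varepsilon\,dt^2+2g_t+\varepsilon t\,\partial_tg_t.
\]
On a given compact set this is positive definite for small $\varepsilon>0$.

Up to scale, the metric of $\SL$ is
\[
dr^2+\sinh^2r\,d\theta^2+\alpha^2,\qquad\alpha=ds+b(\cosh r-1)\,d\theta.
\]
The field $X=\tanh(r/2)\partial_r+s\partial_s$ is smooth. Since $\tanh(r/2)\sinh r=\cosh r-1$, we have $L_X\alpha=\alpha$. Hence
\[
L_Xh=\frac{dr^2+\cosh r\sinh^2r\,d\theta^2}{\cosh^2(r/2)}+2\alpha^2>0.\qedhere
\]
\end{proof}

In the rest of this section, $(N,h)$ satisfies the hypothesis of Theorem \ref{th_exp}.

\begin{lemma}\label{lem_liouville}
\begin{enumerate}
\item[(i)] Every harmonic map $\sph^k\to N$, $k\geq2$, is constant.
\item[(ii)] Let $q:\rr^k\to\tN$ have bounded image and bounded differential. If $\Delta q=\frac12dq(y)$, then $q$ is constant.
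\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), take $X$ expanding on the closure of the image and integrate the identity
\[
\dive\big(e^{-|y|^2/4}\langle X(q),dq\rangle\big)=\tfrac12e^{-|y|^2/4}\tr q^*(L_Xh).
\]
For (i), lift the map to $\tN$ and argue in the same way without the weight.
\end{proof}

Nothing is assumed about the growth of the fields $X$, so the boundedness of $q$ matters. We shall arrange it by choosing a singularity model of least entropy.

Let $v:\rr^m\times(-\infty,0]\to N$ be a smooth solution of the heat flow with bounded differential. For $z=(x_0,t_0)$, $t_0\leq0$, let $G_z$ be the backward heat kernel centered at $z$, and put
\[
\Phi_v(z,r)=r^2\int_{t=t_0-r^2}|dv|^2G_z\,dx,\qquad
\mathcal D_z=(x-x_0)\cdot\nabla+2(t-t_0)\partial_t.
\]
Struwe's monotonicity formula, \cite{St}, reads
\begin{equation}\label{mono}
\frac d{dr}\Phi_v(z,r)=\frac1r\int_{t=t_0-r^2}|\mathcal D_zv|^2G_z\,dx.
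\end{equation}
The \emph{entropy} of $v$ is $\lambda(v)=\sup_{z,r}\Phi_v(z,r)$. If it is finite, then
\begin{equation}\label{morrey}
\int_{B_r(x)}|dv|^2(\cdot,t)\leq C\lambda(v)r^{m-2}\quad\text{for }t\leq-r^2.
\end{equation}
This controls the tails of all the Gaussian integrals below. It also implies that $\lim_{r\to\infty}\Phi_v(z,r)$ does not depend on $z$, and hence equals $\lambda(v)$. By the local energy inequality, the $L^2$ norm of $\partial_tv$ on compact subsets of $\{t<0\}$ is bounded in terms of $\lambda(v)$.

We also need the small energy theorem of \cite{St}. If $r^{-m}\iint|dv|^2\leq\varepsilon_0$ on a parabolic cylinder of radius $r$, then $|dv|\leq C/r$ on the concentric cylinder of radius $r/C$. The constants depend only on $m$, $N$ and a bound for the entropy.

\begin{proposition}\label{prop_ancient}
Every smooth solution $v:\rr^m\times(-\infty,0]\to N$ with bounded differential and finite entropy is constant.
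\end{proposition}

\begin{proof}
Suppose not, and let $\Lambda$ be the infimum of the entropies of the nonconstant solutions of this kind. After rescaling and translating, a minimizing sequence satisfies $|dv|\leq1$ and $|dv(0,0)|\geq1/2$. A subsequence converges smoothly, so the infimum is attained by some $v$. In particular, $\Lambda>0$.

Put $v_j(x,t)=v(jx,j^2t)$. Along a subsequence, the measures $\mu_j=|dv_j|^2dx\,dt$ converge on $\{t<0\}$ to a measure $\mu$. Let $W$ be the set of points $z=(x_0,t_0)$, $t_0\leq0$, such that $\Phi_{v_j}(z,r)\to\Lambda$ for every $r>0$. It contains the origin. Since $\Phi_{v_j}(z,\cdot)$ is monotone and at most $\Lambda$, we have $z\in W$ if and only if
\begin{equation}\label{W}
\int\psi(t_0-t)(t_0-t)G_z\,d\mu=\Lambda\int_0^\infty\psi\qquad\text{for all }\psi\in C_c(0,\infty).
\end{equation}

\emph{Step 1. Near each point $z\notin W$, the differentials $dv_j$ are uniformly bounded.}
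Otherwise, the usual point selection on backward cylinders gives a subsequence and points $z_j\to z$ with the following properties: $Q_j=|dv_j(z_j)|\to\infty$, and $|dv_j|\leq2Q_j$ on a backward cylinder at $z_j$ of radius $R_j/Q_j$, with $R_j\to\infty$. Rescaling by $Q_j$, we obtain in the limit a nonconstant solution with bounded differential and finite entropy. Its entropy is at least $\Lambda$. By monotonicity, $\Phi_{v_j}(z_j,r)\to\Lambda$ for every $r>0$. Thus \eqref{W} holds at $z$, a contradiction.

\emph{Step 2. The structure of $W$.}
If $z\in W$, then \eqref{mono} shows that $\mathcal D_zv_j\to0$ in $L^2_{\rm loc}(\{t<t_0\})$. The identity
\begin{equation}\label{invariance}
(\mathcal D_z+2)|dv_j|^2=2\dive\langle\mathcal D_zv_j,dv_j\rangle-2\langle\mathcal D_zv_j,\partial_tv_j\rangle
\end{equation}
then gives $(\mathcal D_z+2)\mu=0$ on $\{t<t_0\}$. Taking $z=0$, we see that $\mu$ is parabolically homogeneous of degree $-2$. Subtracting the two equations gives $(x_0\cdot\nabla+2t_0\partial_t)\mu=0$ on $\{t<t_0\}$. The two summands are homogeneous of different degrees, so each of them vanishes on $\{t<0\}$.

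Let $V\subset\rr^m$ be the subspace of vectors $e$ with $\partial_e\mu=0$, and let $k$ be its codimension. In view of \eqref{W},
\[
W=V\times\{0\}\ \text{ if }\partial_t\mu\neq0,\qquad W=V\times(-\infty,0]\ \text{ if }\partial_t\mu=0.
\]
Taking differences of the operators $\mathcal D_z$, $z\in W$, we see that $\partial_ev_j\to0$ in $L^2_{\rm loc}(\{t<0\})$ for $e\in V$. In the second case, also $\partial_tv_j\to0$. By Step 1 we may assume that $v_j$ converges smoothly off $W$, up to $t=0$, to a solution $w$. This solution is invariant under $V$ and under parabolic dilations.

\emph{Step 3. The case $W=V\times\{0\}$.}
Here $\mu=|dw|^2dx\,dt$, so $w(x,t)=q(x'/\sqrt{-t})$, where $x'\in V^\perp$ and $q$ is a nonconstant solution of $\Delta q=\frac12dq(y)$. For $|y|\geq1$,
\[
q(y)=w(y/|y|,-|y|^{-2}).
\]
The derivatives of $w$ are bounded on $\{|x'|=1,\ -1\leq t\leq0\}$. Hence $dq$ is bounded, and $q$ maps rays from the origin to curves of uniformly bounded length. The lift of $q$ to $\tN$ therefore has bounded image, contradicting Lemma \ref{lem_liouville}(ii).

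\emph{Step 4. The case $W=V\times(-\infty,0]$.}
Now $w$ is a $0$-homogeneous harmonic map on $V^\perp\setminus\{0\}$, with finite energy near the origin. Thus $dw=0$. For $k\geq3$ this follows from Lemma \ref{lem_liouville}(i), for $k=2$ from the finiteness of the energy, and for $k\leq1$ it is clear. So $\mu$ is a positive multiple of Lebesgue measure on $W$, and its homogeneity forces $k=2$. We extract a harmonic $2$-sphere by the method of \cite{LW}.

Write $x=(\xi,y)\in\rr^2\times V$, and set
\[
Q'_r(y,t)=B_r(y)\times(t-r^2,t+r^2),\qquad Q_r(\xi,y,t)=B_r(\xi)\times Q'_r(y,t).
\]
The functions $F_j=\int_{|\xi|<2}(|\nabla_yv_j|^2+|\partial_tv_j|^2)\,d\xi$ tend to $0$ in $L^1(Q'_2(0,-5))$. By the maximal inequality, there are $(y_j,t_j)\in Q'_1(0,-5)$ such that
\begin{equation}\label{maximal}
\sup_{0<r\leq1}r^{-m}\int_{Q'_r(y_j,t_j)}F_j\longrightarrow0.
\end{equation}
The continuous function
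\[
e_j(r)=\max_{|\xi|\leq1}r^{-m}\mu_j(Q_r(\xi,y_j,t_j))
\]
tends to $0$ as $r\to0$. On the other hand, $\liminf_je_j(r)\geq c>0$ for each fixed $r\leq1$, with $c$ independent of $r$. Fix a small $\varepsilon\in(0,c)$. There are $r_j\to0$ with $e_j(r_j)=\varepsilon$. By Step 1, the points $\xi_j$ realizing the maximum tend to $0$.

Let $u_j$ be the parabolic rescaling of $v_j$ at $(\xi_j,y_j,t_j)$ and scale $r_j$. By \eqref{maximal}, $\nabla_yu_j$ and $\partial_tu_j$ tend to $0$ in $L^2_{\rm loc}(\rr^m\times\rr)$. The analogue of \eqref{invariance} for translations shows that any limit of the energy measures of $u_j$ is invariant in $(y,t)$. It gives mass at most $\varepsilon$ to each $Q_1(\xi,0,0)$, hence to every unit cylinder. If $\varepsilon$ is small enough, the small energy theorem gives smooth convergence of a subsequence.

The limit depends only on $\xi$, so it is a harmonic map $\rr^2\to N$. It is nonconstant because $e_j(r_j)=\varepsilon$, and it has finite energy by \eqref{morrey}. By the removable singularity theorem of \cite{SaU}, it extends to $\sph^2$. This contradicts Lemma \ref{lem_liouville}(i).
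\end{proof}

\begin{proof}[Proof of Theorem \ref{th_exp}]
A closed manifold which is not aspherical contains a nonconstant harmonic $2$-sphere, \cite{SaU}. Hence Lemma \ref{lem_liouville}(i) and Proposition \ref{prop_cones} give $(D_m)$ for every $m$.

Let $u$ be the maximal smooth solution of the heat flow on a closed $m$-manifold, and fix a time $t_1>0$ in its interval of existence. The monotonicity formula on $M$, \cite{CS}, bounds $r^{2-m}\int_{B_r(x)}|du|^2(\cdot,t)$ uniformly for small $r$ and $t\geq t_1$. Suppose that $|du|$ is unbounded. Rescale at points where it attains its maximum over $M\times[0,t_j]$, with these maxima tending to infinity. The limit is a nonconstant ancient solution with bounded differential and finite entropy, contrary to Proposition \ref{prop_ancient}.

Thus $u$ exists for all time, and all its derivatives are bounded. Since $\iint|\partial_tu|^2<\infty$, it converges to a harmonic map along a sequence of times.
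\end{proof}

\section{Smoothing polyhedral metrics}\label{sec_poly}

Let $g$ be a piecewise smooth metric for a smooth triangulation $K$ of the $n$-manifold $N$, and let $K^l$ denote the $l$-skeleton. We shall smooth $g$ very slowly. At large scales the cones are then excluded by the CAT(0) condition, and at small scales by the dilations of the tangent cones of $g$.

We first choose coordinates near an open $l$-simplex $F$. Barycentric coordinates describe a nearby point as $(x,z)$, where $x\in F$ and $z=(z_i)$ lies in the cone over the link. This cone is identified with $\rr^{n-l}$ by a homogeneous piecewise linear homeomorphism; see \cite{Mu}. Let $m_i(x)$ be the orthogonal projection of $\partial_{z_i}$ onto $T_xF$. It depends only on the simplex spanned by $F$ and the $i$-th vertex. After replacing $x$ by $x+\sum z_im_i(x)$, we have
\begin{equation}\label{product}
g=g_F(x)(dx)+G(x,z)(dz)+O(|z|)
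\end{equation}
uniformly over compact subsets of $F$. The positive quadratic form $G(x,z)$ depends on $z$ only through the simplicial cone containing it.

The differential of a Sobolev map is almost everywhere tangent to the open simplex containing the image point, so its $g$-norm is unambiguous. By \eqref{product}, the $g$-norm of a directional derivative is almost everywhere the speed for the distance $d_g$.

The smoothing will enlarge the metric near $K^{n-1}$. The next lemma moves most of the energy of any map out of this region.

\begin{lemma}\label{lem_avoid}
For every $\varepsilon>0$ there are an open set $U\supset K^{n-1}$ and maps $P_1,\dots,P_q:N\to N$ such that:
\begin{enumerate}
\item[(i)] each $P_i$ is $(1+\varepsilon)$-Lipschitz for $d_g$ and moves points by at most $\varepsilon$;
\item[(ii)] for each $y\in N$, we have $P_i(y)\in U$ for at most $\varepsilon q$ indices $i$.
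\end{enumerate}
\end{lemma}

\begin{proof}
We prove the statement for $K^l$ by induction on $l\leq n-1$, starting from the empty skeleton. By compactness, it suffices to obtain (ii) with the closed set $K^l$ in place of $U$.

Let $P_i$ and $U$ satisfy the statement for $K^{l-1}$, and choose an open set $U'$ with $K^{l-1}\subset U'\Subset U$. The set $Z=K^l\setminus U'$ is a compact subset of the union of the open $l$-simplices. We shall construct at least $1/\varepsilon$ maps $P'_a$ which satisfy (i), send $N\setminus U$ into $N\setminus U'$, and have pairwise disjoint preimages of $Z$. Then $P'_aP_i(y)\in K^l$ implies that $P_i(y)\in U$ or $P'_aP_i(y)\in Z$. This happens for a fraction at most $2\varepsilon$ of the pairs. Since $\varepsilon$ is arbitrary, the induction follows.

We work in disjoint neighborhoods of the sets $Z\cap F$, with the coordinates \eqref{product}. Choose $\chi\in C^\infty_c(F,[0,1])$ equal to $1$ near $Z\cap F$. For small $\eta,\delta>0$, choose a smooth function $\theta:[0,\infty)\to[\eta,1]$ such that
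\[
\theta=\eta\text{ near }0,\qquad\theta=1\text{ on }[\delta,\infty),\qquad|t\theta'(t)|\leq\eta.
\]
Put $\Theta=1-\chi(x)(1-\theta(|z|))$. Let $\beta$ be a Lipschitz cut-off function, equal to $1$ near $Z\cap F$ and supported in the interior of $\{\Theta=\eta\}$. For a small vector $a\in\rr^{n-l}$, define
\[
P'_a(x,z)=(x,\Theta z+\beta a),
\]
and extend by the identity.

Off the support of $\beta$, this map preserves the simplicial cones, and $d(\Theta z)=\Theta\,dz+O(\eta+\delta)$. On the support of $\beta$, the differential of its second component is $O(\eta)$ if $a$ is small enough. By \eqref{product}, $P'_a$ is $(1+O(\eta+\delta))$-Lipschitz. It moves points by $O(\delta+|a|)$. Finally, for small $a$, the preimage of $Z\cap F$ is $(Z\cap F)\times\{-a/\eta\}$. Distinct small vectors $a$ thus give the required maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_poly}]
The distance $d=d_g$ on $\tN$ is CAT(0), \cite[II.4.1]{BH}, so $N$ is aspherical. Choose a smooth metric $g_0$ with $g\leq g_0\leq Cg$. Let $\sigma$ be the distance from $K^{n-1}$, and let $\kappa(t)=\min\{1,(t-1)_+\}$. Choose smooth functions $\chi_j:N\to[0,1]$, equal to $1$ near $K^{n-1}$ and to $0$ where $\sigma\geq2e^{-j}$, such that
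\begin{equation}\label{slow}
\big|\chi_j-\kappa\big(j^{-1}\log(1/\sigma)\big)\big|\leq1/j.
\end{equation}
The metrics
\[
h_j=(1-\chi_j)g+\chi_jg_0
\]
are smooth, and $g\leq h_j\leq Cg$. Write $E_j$ for the corresponding energies. By Proposition \ref{prop_cones}, it suffices to reach a contradiction from the following assumption: for a fixed $k\geq2$ and infinitely many $j$, a map $\varphi_j:\sph^k\to\tN$ spans an $h_j$-minimizing cone. Put $T_j=E_j(\varphi_j)$.

Suppose that $w:B^{k+1}\to\tN$ has trace $\psi$, and let $0<\tau<1/2$. Rescale $w$ to the ball of radius $1-\tau$, and join $\psi$ to $\varphi_j$ by $d$-geodesics on the remaining annulus. The minimality of the cone and the convexity of $d$ give
\begin{equation}\label{glue}
\frac{T_j}{k-1}\leq E_j(w)+C\tau\big(T_j+E_j(\psi)\big)+\frac C\tau\int_{\sph^k}d(\varphi_j,\psi)^2,
\end{equation}
with $C$ independent of $j$. Passing to a subsequence, we distinguish two cases.

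\emph{Case 1: $T_j\geq T_0>0$.}
Lemma \ref{lem_fill} gives an extension $w_j$ of $\varphi_j$ with $g$-energy at most $T_j/k$. For small $\varepsilon$, the maps of Lemma \ref{lem_avoid} lift to maps of $\tN$ with the same properties. For large $j$ we have $h_j=g$ off $U$. Averaging over $i$, we find an index such that
\[
E_j(P_i\circ w_j)\leq(1+C\varepsilon)T_j/k.
\]
Using this map in \eqref{glue}, with $\tau=\varepsilon$, gives
\[
\frac{T_j}{k-1}\leq\frac{T_j}k+C\varepsilon(T_j+1).
\]
This is false for small $\varepsilon$.

\emph{Case 2: $T_j=r_j^2\to0$.}
Lemma \ref{lem_fill} gives points $p_j$ with $\int d(\varphi_j,p_j)^2\leq r_j^2$. After deck transformations, we may assume that $p_j\to p$. Identify a neighborhood of $p$, piecewise linearly, with a neighborhood of $0\in\rr^n$, so that the simplices become the cones of a finite fan.

We first describe the geometry at scale $r_j$. Choose a cone $S$ of least dimension such that $\dist(p_j,S)=O(r_j)$ along a subsequence, and replace $p_j$ by its nearest point in $S$. For polyhedral cones we have $\dist(y,S\cap S')\leq C\dist(y,S')$ on $S$. Hence each cone $S'$ not containing $S$ satisfies $\dist(p_j,S')/r_j\to\infty$. In the coordinates $(y-p_j)/r_j$, the triangulation therefore agrees, on larger and larger balls, with a fixed fan $\Sigma$ which is invariant under dilations. From now on we use these coordinates and divide all the metrics by $r_j^2$, so that $T_j=1$.

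On each cone of $\Sigma$, the metrics $g$ and $g_0$ converge to constant forms $G$ and $G_0$. By \eqref{slow}, along a subsequence there is $c\in[0,1]$ such that $\chi_j\geq c-o(1)$ on bounded sets, and $\chi_j\to c$ off the skeleton of $\Sigma$. Indeed, $c=\lim\kappa(j^{-1}\log(1/r_j))$ if $\dim S<n$; otherwise, $r_j$ is replaced in this formula by the original value of $\sigma(p_j)$. Set $H=(1-c)G+cG_0$. Then
\begin{equation}\label{limit}
h_j\geq(1-o(1))H\text{ on bounded sets},\qquad h_j\to H\text{ off the skeleton of }\Sigma.
\end{equation}

Let $\ell_j\to\infty$ so slowly that the $d$-ball of radius $\ell_j$ about $p_j$ lies in the region just described, and the first relation in \eqref{limit} holds uniformly on it. Let $\psi_j$ be the composition of $\varphi_j$ with the nearest point projection onto this ball. The functions $d(\varphi_j,p_j)$ are bounded in $W^{1,2}$, hence precompact in $L^2$. It follows that $d(\varphi_j,\psi_j)\to0$ in $L^2$, and that the complement of $A_j=\{\varphi_j=\psi_j\}$ has measure tending to $0$. We may assume that $\psi_j\to\psi$ weakly in $W^{1,2}(\sph^k,\rr^n)$ and strongly in $L^2$. Moreover,
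\begin{equation}\label{lsc}
\int_{\sph^k}|d\psi|_H^2\leq1.
\end{equation}
To see this, write $|\partial_v\psi|_H$ as the supremum of $|\partial_v(\zeta\circ\psi)|$ over a countable family of $1$-Lipschitz functions $\zeta$ on $(\rr^n,d_H)$. Each of these is bounded by any weak $L^2$ limit of $1_{A_j}|\partial_v\psi_j|_H$. Now use \eqref{limit}.

Consider $W(r\theta)=(1-\delta(1-r))\psi(\theta)$. Since $H$ is constant on each cone, \eqref{lsc} gives
\[
E_H(W)\leq\int_0^1(1-\delta(1-r))^2r^{k-2}\,dr+C\delta^2.
\]
Fix $\delta>0$ so small that the right-hand side equals $\frac1{k-1}-4\gamma$ with $\gamma>0$.

Let $w=\Pi_R\circ W+a$, where $\Pi_R$ is the Euclidean radial projection onto the ball of radius $R$ and $a\in\rr^n$. By Fubini's theorem, for almost every $a$ the map $w$ meets the skeleton of $\Sigma$ only on a null set. For such $a$, \eqref{limit} gives $E_j(w)\to E_H(w)$. Furthermore, $E_H(w)\to E_H(W)$ as first $a\to0$ and then $R\to\infty$. This follows from dominated convergence, because the forms of adjacent cones agree on vectors tangent to a common face.

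The trace of $w$ has energy bounded independently of $R$ and $a$, and it tends to $\psi$ in $L^2$. Choose $\tau$ so that the middle term in \eqref{glue} is at most $\gamma$. Then choose $R$ and $a$ so that $E_H(w)\leq E_H(W)+\gamma$ and the last term is at most $\gamma$ for large $j$. Letting $j\to\infty$ in \eqref{glue} gives $\frac1{k-1}\leq\frac1{k-1}-\gamma$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

Suppose that $N$ is aspherical. By the geometrization theorem, see \cite{AFW}, there are three possibilities.

If $N$ is geometric, it is modelled on one of the six geometries in the statement. By Lemma \ref{lem_geom} and Theorem \ref{th_exp}, its geometric metric has property $(H)$ and all the properties $(D_m)$.

If $N$ is not geometric and has a hyperbolic piece, then it carries a metric of nonpositive curvature, by a theorem of B. Leeb, \cite{Le}. The same conclusion holds for this metric.

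Otherwise, $N$ is a graph manifold. Given $m\geq3$, apply Theorem \ref{th_graph} with $1<D^2<\frac{m-1}{m-2}$. By Theorem \ref{th_pinch}(i), the resulting metric has property $(D_m)$.

This proves that (a) implies (b), together with the last assertions of Theorem \ref{th_main}. Clearly (b) implies (c).

Assume (c). For $k=2,3$, every element of $\pi_k(N)$ is then represented by a smooth harmonic map $B^k\to N$ which is constant on the boundary. Such a map is constant. For $k=3$ this follows from \eqref{poho}, and for $k=2$ it is a theorem of L. Lemaire, \cite{Lem}. Hence $\pi_2(N)=\pi_3(N)=0$. By the Hurewicz theorem, the simply connected $3$-manifold $\tN$ has trivial reduced homology, so it is contractible. This proves (a). \qed

\begin{remark}
On graph manifolds, and in Theorem \ref{th_poly}, our metric depends on $m$. We have not determined whether a single metric can always serve in all dimensions, nor whether it can be chosen with property $(H)$. By Theorem \ref{th_pinch}(ii), no fixed bound $D>1$ in \eqref{pinch} suffices for all $m$, so these questions require a different argument.
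\end{remark}

\appendix
\section{Comparison with known results and their proofs}\label{appendix}

\noindent(i) \emph{Convexity.} W. Gordon, \cite{Go}, observed that a strictly convex function excludes nonconstant harmonic maps from closed manifolds. W.-Y. Ding and F.-H. Lin, \cite{DL}, proved $(H)$ when $\tN$ carries such a function with quadratic growth. F.-H. Lin and C. Wang, \cite{LW}, reduced $(H)$ to the absence of harmonic and quasi-harmonic spheres. On this basis, J. Li and X. Zhu, \cite{LZ}, allowed polynomial growth, and J. Li and L. Sun, \cite{LS}, recently removed the growth condition. These are cases of Theorem \ref{th_exp} in which the field is a gradient. The fields that we use on $\Nil$, $\Sol$ and $\SL$ are not gradients. The identity in Lemma \ref{lem_liouville} is the classical first variation formula. Proposition \ref{prop_ancient} combines the blow-up analysis of \cite{LW} with a splitting argument of the kind used in \cite{Wh}.

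\medskip
\noindent(ii) \emph{Bi-Lipschitz comparison.} Deducing regularity from comparison with an explicit extension goes back to Morrey. Minimizers for equivalent metrics are quasi-minima in the sense of M. Giaquinta and E. Giusti, \cite{GG}, and for Euclidean $d$ the estimate in Lemma \ref{lem_fill} is the familiar one for harmonic extensions. The inequality for loops in its proof is a form of Gromov's Wirtinger inequality, \cite{Gr}. The interpolation \eqref{glue} plays the role of Luckhaus' lemma, \cite{Lu}.

\medskip
\noindent(iii) \emph{Graph manifolds.} M. Kapovich and B. Leeb, \cite{KL}, proved that the universal cover of a graph manifold is bi-Lipschitz to that of a nonpositively curved one. Theorem \ref{th_graph} is a quantitative variant, in which the metric on $N$ is chosen so that the distortion is close to $1$. The flow on the Cayley tree in Lemma \ref{lem_primitive} is the standard device for nonamenable groups; see \cite{BW}.

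\begin{thebibliography}{HKW}

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem[BC]{BC} F. Bethuel, D. Chiron, \emph{Some questions related to the lifting problem in Sobolev spaces}, Contemp. Math. 446 (2007), 125--152.

\bibitem[BW]{BW} J. Block, S. Weinberger, \emph{Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. 5 (1992), 907--918.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CS]{CS} Y. Chen, M. Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989), 83--103.

\bibitem[DJL]{DJL} M. Davis, T. Januszkiewicz, J.-F. Lafont, \emph{4-dimensional locally CAT(0)-manifolds with no Riemannian smoothings}, Duke Math. J. 161 (2012), 1--28.

\bibitem[DL]{DL} W.-Y. Ding, F.-H. Lin, \emph{A generalization of Eells--Sampson's theorem}, J. Partial Differential Equations 5 (1992), 13--22.

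\bibitem[ES]{ES} J. Eells, J. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem[GG]{GG} M. Giaquinta, E. Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem[Go]{Go} W. Gordon, \emph{Convex functions and harmonic maps}, Proc. Amer. Math. Soc. 33 (1972), 433--437.

\bibitem[Gr]{Gr} M. Gromov, \emph{CAT$(\kappa)$-spaces: construction and concentration}, J. Math. Sci. 119 (2004), 178--200.

\bibitem[Ha]{Ha} R. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer, 1975.

\bibitem[HKW]{HKW} S. Hildebrandt, H. Kaul, K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977), 1--16.

\bibitem[KL]{KL} M. Kapovich, B. Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.

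\bibitem[Le]{Le} B. Leeb, \emph{3-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. 122 (1995), 277--289.

\bibitem[Lem]{Lem} L. Lemaire, \emph{Applications harmoniques de surfaces riemanniennes}, J. Differential Geom. 13 (1978), 51--78.

\bibitem[LS]{LS} J. Li, L. Sun, \emph{Liouville theorem for quasi-harmonic sphere}, arXiv:2609.23359.

\bibitem[LZ]{LZ} J. Li, X. Zhu, \emph{Non existence of quasi-harmonic spheres}, Calc. Var. Partial Differential Equations 37 (2010), 441--460.

\bibitem[Lin]{Lin} F.-H. Lin, \emph{A remark on the map $x/|x|$}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 529--531.

\bibitem[LW]{LW} F.-H. Lin, C. Wang, \emph{Harmonic and quasi-harmonic spheres}, Comm. Anal. Geom. 7 (1999), 397--429.

\bibitem[Lu]{Lu} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. 37 (1988), 349--367.

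\bibitem[Mu]{Mu} J. Munkres, \emph{Elementary differential topology}, Princeton University Press, 1966.

\bibitem[PV]{PV} S. Pigola, G. Veronelli, \emph{Sobolev spaces of maps and the Dirichlet problem for harmonic maps}, Commun. Contemp. Math. 21 (2019), 1750091.

\bibitem[Re]{Re} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968), 683--689.

\bibitem[SaU]{SaU} J. Sacks, K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem[SU1]{SU1} R. Schoen, K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem[SU2]{SU2} R. Schoen, K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem[St]{St} M. Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. 28 (1988), 485--502.

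\bibitem[Stu]{Stu} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003), 357--390.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition, American Mathematical Society, 1999.

\bibitem[Wh]{Wh} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997), 1--35.

\end{thebibliography}

\end{document}
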